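\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\SL{\operatorname{SL}}
\def\diag{\operatorname{diag}}
\def\epi{\operatorname{epi}}
\def\spn{\operatorname{span}}

\begin{document}

\title{Siegel's Lemma and Laminated Packings of Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best constant in Siegel's lemma for one equation in $N$ unknowns and the maximum norm has order between $N^{1/3}$ and $N^{1/2}$. Lower bounds for it arise from dense lattice packings of cubes with a small dual vector. We prove that if a packing consists of non-crossing layers, each projecting onto a tiling, then every non-zero dual vector has $\ell^3$-norm at least one fifth of the density, in every dimension. The exponent $3$ is optimal, and the constants obtainable from these packings have order exactly $N^{1/3}$. We also show that for $M$ equations the best constant is at least $(N^{1/3}M^{1/6}/9)^M$. The order of the best constant itself remains undetermined.
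\end{abstract}

\maketitle

\section{Introduction and notation}

Siegel's lemma bounds the smallest non-zero integer solution of a homogeneous linear system in terms of its coefficients. Write $|\cdot|$ for the largest absolute value of an entry of a vector or a matrix. Over the rationals, the standard form of the lemma is due to Bombieri and Vaaler.

\begin{thm}[\cite{BV}] \label{BV} Let $A$ be an integer $M \times N$ matrix of rank $M<N$, and let $\lambda(A)$ be the least value of $|x|$ over non-zero $x \in \zed^N$ with $Ax=0$. Then
$$\lambda(A)^{N-M} \leq \det(AA^t)^{1/2} \leq N^{M/2} |A|^M.$$
\end{thm}

In his paper on solutions avoiding a union of subspaces, Fukshansky \cite{Fuk} points out that the exponent in the Bombieri--Vaaler bound is optimal while the constant is not. For Euclidean heights the optimal constant was identified by Vaaler \cite{Vbest}. For the maximum norm even the order of magnitude of
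$$c(M,N) = \sup_A \frac{\lambda(A)^{N-M}}{|A|^M}$$
is unknown. Beck \cite{Beck} showed that the factor $\sqrt{N}$ per equation is needed when $N/M$ is a fixed number, at least $3/2$. Schinzel \cite{Sch} expressed $c(1,N)$ through critical determinants, and Aliev \cite{Ali} proved that $c(1,N) \leq (1+o(1))\sqrt{\pi N/6}$.

The case $M=1$ is tied to a problem of Erd\H{o}s. If positive integers $a_1,\dots,a_N$ have distinct subset sums, then $c(1,N) \geq 2^{N-1}/\max a_i$. Erd\H{o}s conjectured that this ratio is bounded. This was disproved in 2026 (see \cite{AB}), and Alexeev \cite{Ale} showed that the ratio can have order $N^{1/3}$. The Erd\H{o}s--Moser upper bound $O(\sqrt{N})$ has been improved only in the constant (\cite{DFX}, \cite{Gauss}).
\smallskip

In this paper we give a geometric reason for the exponent $1/3$. Call a lattice in $\real^N$, of any rank, {\it admissible} if all of its non-zero points satisfy $|y| \geq 1$. For an admissible lattice $\Lambda$ spanning a hyperplane $\xi^{\perp}$, put
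$$\gamma(\Lambda) = \frac{\|\xi\|_2}{|\xi| \det \Lambda}.$$
Then $c(1,N)$ is the supremum of $\gamma(\Lambda)$; see \cite{Sch}, or Lemma \ref{transfer} below. An admissible lattice $L$ of full rank is a packing of unit cubes with density $1/\det L$. If $\xi$ is a primitive vector of the dual lattice $L^*$, then $L \cap \xi^{\perp}$ has determinant $\|\xi\|_2 \det L$, and so
\begin{equation}
\label{section}
\gamma(L \cap \xi^{\perp}) = \frac{1}{|\xi| \det L}.
\end{equation}
Cutting a dense packing along a small dual vector is the idea behind the disproof of Erd\H{o}s's conjecture. Minkowski's theorem and Vaaler's cube slicing inequality \cite{Vcube} give the general restriction
\begin{equation}
\label{l2}
\|\xi\|_2 \det L \geq 1.
\end{equation}

Let $\pi : \real^N \to \real^{N-1}$ delete the last coordinate. We call a lattice $L$ of full rank {\it laminated} if there is a surjective homomorphism $h : L \to \zed$ such that
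\begin{enumerate}
\item[(L1)] $\pi(\ker h)$ is an admissible lattice of rank $N-1$ and determinant $1$;
\item[(L2)] if $y \in L$, $h(y) \geq 1$ and $|\pi(y)|<1$, then $y_N \geq 1$.
\end{enumerate}
The first condition says that the cubes in each layer $h^{-1}(k)$ project onto a tiling of $\real^{N-1}$. The second says that the layers do not cross. The layers may be tilted arbitrarily steeply. A laminated lattice is admissible, and our main result says that it satisfies a cubic version of (\ref{l2}).

\begin{thm} \label{main} Let $L \subset \real^N$ be laminated, and let $0 \neq \xi \in L^*$. Then
\begin{equation}
\label{cubic}
\|\xi\|_3 \det L \geq \frac{1}{5}.
\end{equation}
If in addition $|\xi| \leq 1/4$, then
\begin{equation}
\label{near}
\det L \geq 1 + \frac{1}{8} \exp \left( -45 \|\xi\|_3^3 \right).
\end{equation}
\end{thm}

Both inequalities are sharp apart from the numerical constants.

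\begin{thm} \label{sharp} Let $R \geq 2$ and $N \geq R^3$ be integers, and let $\xi = (1/R,\dots,1/R) \in \real^N$. There exists a laminated lattice $L \subset \real^N$ with $\xi \in L^*$ and
$$\det L \leq 1 + 2 \exp \left( - \|\xi\|_3^3 \right) < 2.$$
\end{thm}

Taking $N=R^3$ shows that no inequality like (\ref{cubic}) holds for $\|\xi\|_p$ with $p>3$. Together, the two theorems show that the largest value of (\ref{section}) has order exactly $N^{1/3}$ for laminated lattices, and for a larger class generated by them (Corollary \ref{order}). Theorem \ref{sharp} also leads to the bound
$$c(M,N)^{1/M} \geq \tfrac19 N^{1/3} M^{1/6}$$
for all $M<N$ (Corollary \ref{many}). This has the order found by Alexeev when $M=1$, and the order found by Beck when $M$ is proportional to $N$. It appears to be new in between.

We stress that these results fall short of determining the order of $c(1,N)$. We do not know whether (\ref{cubic}) holds for all admissible lattices, and an admissible lattice in a hyperplane need not be a section of a dense packing. In particular, we do not improve the Erd\H{o}s--Moser bound. We also make no claim that the examples of \cite{AB} or \cite{Ale} belong to our class.
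\smallskip

Section 2 contains a lemma on concave functions of one variable. We deduce Theorem \ref{main} from it in section 3, where we also prove Theorem \ref{sharp}. Section 4 gives the consequences for Siegel's lemma.
\bigskip

We use the following notation. Let $\G$ be the set of continuous piecewise linear functions $g : \real \to [0,\infty)$ that vanish outside $(0,1)$ and are concave on $[0,1]$. For $g \in \G$ put
$$\E(g) = \int_0^1 g'(s)^2\, ds, \qquad \epi(g) = \{ (s,z) \in \real^2 : z \geq g(s) \}.$$
A {\it cut of length $\ell$} replaces $g$ by its chord on a subinterval of $[0,1]$ of length $\ell \geq 0$. The result lies in $\G$ and is at most $g$.

The proof of Theorem \ref{main} runs as follows. By Haj\'os's theorem, a real point can be rounded to a layer of $L$ one coordinate at a time. The vector $\xi$ projects this process to the plane, where it must end above the graph of a concave function. Rounding the $k$-th coordinate always moves a point in the same direction, so going back through this step costs only three cuts of length at most $|\xi_k|$. We then compare the area and the energy removed by all the cuts. This last comparison is a form of the argument by which Paterson, Peres, Thorup, Winkler and Zwick \cite{PPTWZ} bounded the overhang of $n$ stacked blocks by $O(n^{1/3})$: area and energy correspond to the second moment and the spread of their mass distributions.

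\section{Segments above a concave function}

We first treat segments with one prescribed direction and length.

\begin{lem} \label{one} Let $g \in \G$ and $v = (\alpha,\beta) \in \real^2$. There is a function $\tilde g$, obtained from $g$ by at most three cuts of length at most $|\alpha|$, such that if $q$ and $q+v$ lie in $\epi(g)$, then the segment joining them lies in $\epi(\tilde g)$.
\end{lem}

\proof
We may assume that $\alpha \geq 0$. If $\alpha=0$, take $\tilde g=g$. If $\alpha \geq 1$, cut on $[0,1]$ to get $\tilde g=0$. So let $0<\alpha<1$. Put $\kappa=\beta/\alpha$, and consider the concave function $\varphi(s)=g(s)-\kappa s$ on $[0,1]$.

The length of the interval $\{\varphi>u\}$ is a non-increasing, right-continuous function of $u$. Hence there is a least $u \geq \max\{\varphi(0),\varphi(1)\}$ for which this length is at most $\alpha$. On $[0,1]$ put
$$g_1(s) = \min \{ g(s), \kappa s+u \}.$$
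This comes from $g$ by a cut of length at most $\alpha$. Obtain $g_2$ by cutting $g_1$ on $[0,\alpha]$, and $\tilde g$ by cutting $g_2$ on $[1-\alpha,1]$.

Let $s_-$ and $s_+=s_-+\alpha$ be the first coordinates of $q$ and $q+v$, and let $(s,z)$ lie on the segment. The second coordinate is non-negative on the whole segment, so we need only consider $0<s<1$.

Suppose that $0 \leq s_-$ and $s_+ \leq 1$. Write the line through the segment as $z=\kappa s+u'$. If $z<g(s)$, then the interval $\{\varphi>u'\}$ contains $s$ but neither $s_-$ nor $s_+$. It therefore lies in $(s_-,s_+)$, so it has length at most $\alpha$ and contains neither $0$ nor $1$. Thus $u' \geq u$. In either case $z \geq g_1(s) \geq \tilde g(s)$.

Suppose that $s_-<0$. Then $0<s \leq s_+<\alpha$. The segment has non-negative height above $0$, and $g_1(s)/s$ is non-increasing on $(0,1]$. Therefore
$$z \geq \frac{s}{s_+}\, g_1(s_+) \geq \frac{s}{\alpha}\, g_1(\alpha) = g_2(s) \geq \tilde g(s).$$
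The case $s_+>1$ is symmetric, with $g_2$ and $\tilde g$ in place of $g_1$ and $g_2$.
\endproof

\begin{lem} \label{chain} Let $v_k=(\alpha_k,\beta_k) \in \real^2$ for $1 \leq k \leq n$, and let $Q_0,\dots,Q_n \subset \real^2$. Suppose that every point of $Q_{k-1}$ either belongs to $Q_k$, or lies on a segment whose endpoints are in $Q_k$ and differ by $v_k$. If $g \in \G$ and $Q_n \subset \epi(g)$, then $Q_0 \subset \epi(\tilde g)$ for some $\tilde g \in \G$ with $\tilde g \leq g$ and
\begin{equation}
\label{area}
\int_0^1 (g-\tilde g) \leq \frac12 \left( \E(g) \sum_{k=1}^n |\alpha_k|^3 \right)^{1/2}.
\end{equation}
\end{lem}

\proof
Apply Lemma \ref{one} with $v_n,\dots,v_1$ in turn. This gives $\tilde g$ with $Q_0 \subset \epi(\tilde g)$, by means of cuts whose lengths $\ell_i$ satisfy $\sum_i \ell_i^3 \leq 3\sum_k |\alpha_k|^3$.

Let the $i$-th cut be made on an interval $I$ with midpoint $s_I$, and let it subtract the function $\delta$. The new function has constant slope on $I$, and $\int_I \delta'=0$. Hence the cut lowers $\E$ by exactly $\varepsilon_i=\int_I (\delta')^2$, and so $\sum_i \varepsilon_i \leq \E(g)$. Integration by parts and the Cauchy--Schwarz inequality give
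$$\int_I \delta = -\int_I (s-s_I)\,\delta'(s)\,ds \leq \left( \frac{\ell_i^3 \varepsilon_i}{12} \right)^{1/2}.$$
Summing over $i$ and using the Cauchy--Schwarz inequality again, we obtain (\ref{area}).
\endproof

\section{Proof of Theorems \ref{main} and \ref{sharp}}

We use the theorem of Haj\'os \cite{Haj}: an admissible lattice of rank $n$ and determinant $1$ in $\real^n$ has, after a permutation of the coordinates, a triangular basis matrix with all diagonal entries equal to $1$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=N-1$. By (L1) and Haj\'os's theorem, we may assume that $\ker h$ has a basis $b_1,\dots,b_n$ with $(b_k)_j=0$ for $j<k$ and $(b_k)_k=1$.

If $\xi_N=0$, let $k$ be the largest index with $\xi_k \neq 0$. Then $\xi_k=\xi \cdot b_k \in \zed$, so $|\xi| \geq 1$. Since $\det L \geq 1$, there is nothing more to prove in this case. Changing the sign of $\xi$ if necessary, we now assume that $\xi_N>0$.
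\smallskip

Extend $h$ to a linear form on $\real^N$. By (L1), $\pi$ is bijective on its kernel. Hence there is a real number $\mu$ with $h(\mu e_N)=1$, and $|\mu|=\det L$. Let $L_1=\{y \in L : h(y)=1\}$, and for $0 \leq k \leq n$ let $P_k$ be the set of points
$$p \in L_1+\spn_{\real}\{b_{k+1},\dots,b_n\}$$
such that $|p_j|<1$ for $j \leq k$ and $p_j=0$ for $k<j \leq n$. Thus
$$P_0=\{\mu e_N\}, \qquad P_n=\{y \in L_1 : |\pi(y)|<1\}.$$

By triangularity, there is a vector $d_k \in b_k+\spn_{\real}\{b_{k+1},\dots,b_n\}$ with $\pi(d_k)=e_k$. Take $p \in P_{k-1}$, write it as a point of $L_1$ plus a real combination of $b_k,\dots,b_n$, and let $\the\value{section}\text{-independent } \theta \in [0,1)$ be the fractional part of the coefficient of $b_k$. If $\theta=0$, then $p \in P_k$. Otherwise both $p-\theta d_k$ and $p+(1-\theta)d_k$ lie in $P_k$.

Define an affine map $p \mapsto (s,z)$ from $\real^N$ to $\real^2$ by
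$$s=\xi_N+\sum_{j=1}^n \xi_j p_j, \qquad z=\xi_N(p_N-1),$$
and let $Q_k$ be the image of $P_k$. These sets satisfy the hypothesis of Lemma \ref{chain} with $\alpha_k=\xi_k$, and
$$Q_0=\{ (\xi_N,\ \xi_N(\mu-1)) \}.$$
On $Q_n$ we have $z \geq 0$ by (L2), while $s+z=\xi \cdot p$ is an integer. So $s>0$ implies $z \geq 1-s$ there. We conclude that
\begin{equation}
\label{start}
Q_n \subset \epi(g) \quad \text{for every } g \in \G \text{ with } g(s) \leq 1-s \text{ on } [0,1].
\end{equation}
Lemma \ref{chain} with $g=0$ shows that $\mu \geq 1$, and so $\mu=\det L$.
\smallskip

Let $t=\|\xi\|_3$. In proving (\ref{cubic}) we may assume that $t<1/2$. Take
$$g(s)=\min \left\{ \frac{s}{2t},1 \right\}-s \qquad (0 \leq s \leq 1),$$
so that $\E(g)=1/(2t)-1$. By (\ref{start}) and Lemma \ref{chain}, there is $\tilde g \leq g$ in $\G$ with $Q_0 \subset \epi(\tilde g)$ and $\int_0^1(g-\tilde g) \leq t/\sqrt{8}$.

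The function $f(s)=\tilde g(s)+s$ is concave on $[0,1]$, with $f(0)=0$ and $f \leq f(1)=1$. Hence it is non-decreasing, and
$$\frac{t}{\sqrt{8}} \geq \int_0^{2t} \max \left\{ \frac{s}{2t}-f(2t),\ 0 \right\} ds = t\,(1-f(2t))^2.$$
It follows that $f(2t) \geq 1-8^{-1/4}>2/5$. Since $0<\xi_N \leq t$, concavity gives
$$\xi_N \mu \geq f(\xi_N) \geq \frac{\xi_N}{2t}\, f(2t) \geq \frac{\xi_N}{5t}.$$
This proves (\ref{cubic}).
\smallskip

Now suppose that $|\xi| \leq 1/4$. Split $\{1,\dots,n\}$ greedily into consecutive blocks, on each of which $\sum |\xi_k|^3 \leq 1/16$. This sum exceeds $3/64$ on every block but the last. The number of blocks is therefore at most $1+64t^3/3$.

Let $T \in \G$ be given by $T(s)=\min\{s,1-s\}$ on $[0,1]$. For $m>0$, the function $mT$ has integral $m/4$ and energy $m^2$. When Lemma \ref{chain} is applied to $mT$ and a single block, it returns a function with integral at least $m/8$. That function has maximum at least $m/8$, so by concavity it is at least $(m/8)T$ everywhere.

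By (\ref{start}) we have $Q_n \subset \epi(T)$. Going through the blocks from the last to the first, we obtain
$$\xi_N(\mu-1) \geq 8^{-1-64t^3/3}\, T(\xi_N).$$
Since $T(\xi_N)=\xi_N$ and $\frac{64}{3}\log 8<45$, this proves (\ref{near}).
\end{proof}
\bigskip

The example for Theorem \ref{sharp} comes from a random walk with two absorbing barriers.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $n=N-1$ and $K=\lfloor n/(2R-1) \rfloor$. Let $j_1,\dots,j_n$ be the first $n$ terms of the periodic sequence whose period is
$$2,4,\dots,2R-2,\ 1,3,\dots,2R-1.$$
Given real numbers $h,u_1,\dots,u_n$, define functions $X_0,\dots,X_n$ on $\{0,1,\dots,2R\}$ as follows. The function $X_0$ has mass $h$ at the site $2$ and vanishes elsewhere. To obtain $X_k$, remove the mass $m_k=X_{k-1}(j_k)$ from the site $j_k$, add $u_k$ at $j_k+1$, and add $m_k-u_k$ at $j_k-1$. Set
$$y_k=u_k-\frac{m_k}{2} \quad (1 \leq k \leq n), \qquad y_N=h+\frac12 \sum_{j=1}^{2R}(2R-j)X_n(j).$$
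These are linear forms in $(h,u_1,\dots,u_n)$. Let $L$ be the set of vectors $y$ given by integer values of the variables.

Since $m_k$ depends only on $h,u_1,\dots,u_{k-1}$, the forms $y_1,\dots,y_n$ are triangular in $u_1,\dots,u_n$, with unit diagonal. Hence the determinant of all $N$ forms is, up to sign, the value $\mu$ of $y_N$ when $h=1$ and $y_1=\dots=y_n=0$. In that case every step splits its mass equally, so $X_n \geq 0$ and $\mu \geq 1$. Thus $L$ is a lattice of determinant $\mu$, and (L1) holds.

Suppose that the variables are integers, $h \geq 1$, and $|y_k|<1$ for all $k \leq n$. If $m_k \geq 0$, then $|u_k-m_k/2|<1$ forces $0 \leq u_k \leq m_k$. By induction all the $X_k$ are non-negative, and so $y_N \geq h$. This is (L2).

The $k$-th step increases $\sum_j jX(j)$ by $2y_k$, starting from the value $2h$. Therefore
$$y_1+\dots+y_N=R\sum_{j=1}^{2R}X_n(j),$$
which shows that $\xi \in L^*$.
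\smallskip

It remains to bound $\mu$. Splitting a non-negative mass equally leaves $\sum_{j \geq 1}(2R-j)X(j)$ unchanged, except at the site $1$, where it cannot increase the sum. We may therefore stop after $K$ full periods. These perform $2K$ steps of the simple random walk started at $2$ and absorbed at $0$ and $2R$. With $\theta_k=\pi k/(2R)$, the resulting mass at a site $0<j<2R$ is
$$\frac1R \sum_{k=1}^{2R-1} \cos^{2K}\theta_k\, \sin 2\theta_k\, \sin j\theta_k.$$
We have $\sum_{j=1}^{2R}(2R-j)\sin j\theta_k=R\cot(\theta_k/2)$ and $\sin 2\theta\, \cot(\theta/2)=2\cos\theta\,(1+\cos\theta)$. Odd powers of $\cos\theta_k$ cancel under $k \mapsto 2R-k$, so
$$\mu \leq 1+\sum_{k=1}^{2R-1}\cos^{2K+2}\theta_k.$$
Now use $\cos\theta \leq e^{-\theta^2/2}$ on $[0,\pi/2]$ and $K+1 \geq N/(2R)$. With $\tau=N/R^3=\|\xi\|_3^3 \geq 1$, we get
$$\mu-1 \leq 2\sum_{k \geq 1} e^{-\pi^2k^2\tau/8} \leq \frac{2e^{-\pi^2\tau/8}}{1-e^{-3}} \leq 2e^{-\tau},$$
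as required.
\end{proof}

\section{Corollaries}

Inequality (\ref{cubic}) extends beyond laminated lattices. A real square matrix $E$ is a {\it $P_0$-matrix} if all of its principal minors are non-negative. By a theorem of Fiedler and Pt\'ak \cite{FP}, every real $x \neq 0$ then has an index $i$ with $x_i \neq 0$ and $x_i(Ex)_i \geq 0$. Hence $(I+E)\zed^N$ is admissible. Matrices of this kind were used to construct packings of cubes by Buys, Polak and Zuiddam \cite{BPZ}.

Let $\LL$ be the smallest class of lattices of full rank, in all dimensions, that contains the laminated lattices and these lattices $(I+E)\zed^N$, and is closed under the following operations:
\begin{enumerate}
\item[(a)] permuting the coordinates and changing their signs;
\item[(b)] multiplying one coordinate by a number $r \geq 1$;
\item[(c)] passing to a sublattice of finite index $r$;
\item[(d)] forming the lattice with basis matrix $\left(\begin{smallmatrix} B_1 & C \\ 0 & B_2 \end{smallmatrix}\right)$, where $B_1$ and $B_2$ are basis matrices of lattices in $\LL$ and $C$ is arbitrary.
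\end{enumerate}
All lattices in $\LL$ are admissible.

\begin{cor} \label{order} Inequality (\ref{cubic}) holds for every $L \in \LL$ and every non-zero $\xi \in L^*$. For $N \geq 8$, the supremum over all such pairs in $\real^N$ satisfies
$$\tfrac14 N^{1/3} \leq \sup \gamma(L \cap \xi^{\perp}) \leq 5N^{1/3}.$$
\end{cor}

\proof
First let $L=(I+E)\zed^N$ with $E$ a $P_0$-matrix. Since $\det L \geq 1$, we may assume that $|\xi| \leq 1/2$. The vector $m=(I+E^t)\xi$ is integral; let $J$ be its support. Put $t_i=-\xi_i/(m_i-\xi_i)$ for $i \in J$, and $t_i=1$ otherwise. Then $(I+\diag(t_i)E^t)\xi=0$. Writing $E_S$ for the principal minors, with $E_{\emptyset}=1$, we obtain
$$\sum_S E_S \prod_{i \in S} t_i=0, \qquad \sum_S E_S=\det L.$$
The sets $S$ disjoint from $J$ contribute at least $1$ to each sum. For all other sets we have $|\prod_{i \in S}t_i| \leq |\xi|/(1-|\xi|)$, so their minors add up to at least $(1-|\xi|)/|\xi|$. Thus $\det L \geq 1/|\xi|$, which is stronger than (\ref{cubic}).

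Operation (a) clearly preserves (\ref{cubic}). Operations (b) and (c) multiply the determinant by $r$, and divide the least $\ell^3$-norm of a non-zero dual vector by at most $r$. In (d), a non-zero dual vector $(\xi',\xi'')$ either has $\xi' \neq 0$ dual to the first lattice, or has $\xi'=0$ and $\xi''$ dual to the second. Both lattices have determinant at least $1$, so (\ref{cubic}) is preserved again.

In the second assertion we may take $\xi$ primitive. The upper bound then follows from (\ref{section}) and $\|\xi\|_3 \leq N^{1/3}|\xi|$. For the lower bound, Theorem \ref{sharp} with $R=\lfloor N^{1/3} \rfloor$ gives $\gamma \geq R/2 \geq N^{1/3}/4$.
\endproof

To pass from lattices to integer equations we use the next lemma. For $M=1$ it goes back to Schinzel \cite{Sch}.

\begin{lem} \label{transfer} Let $A$ be a real $M \times N$ matrix of rank $M<N$, and let $\Lambda$ be an admissible lattice spanning its kernel. Then
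$$c(M,N) \geq \frac{\det(AA^t)^{1/2}}{|A|^M \det \Lambda}.$$
\end{lem}

\proof
The right hand side is unchanged when $A$ is scaled, so assume that $\det(AA^t)^{1/2}=\det\Lambda$. Let $B$ be a basis matrix of $\Lambda$, and put $G=(B \ \ A^t(AA^t)^{-1})$. Orienting $B$ suitably, we have $\det G=1$. The last $M$ rows of $G^{-1}$ form $A$.

Let $D_r=\diag(r^MI_{N-M},\ r^{M-N}I_M)$, and let $U$ be the group of block matrices $\left(\begin{smallmatrix} I_{N-M} & * \\ 0 & I_M \end{smallmatrix}\right)$. By the equidistribution of expanding horospheres (\cite{KM}, Proposition 2.2.1), the image of $D_rU$ meets any given non-empty open subset of $\SL_N(\real)/\SL_N(\zed)$ once $r$ is large. Hence there are matrices $O$ arbitrarily close to the identity for which
$$\Gamma=OGD_ru \in \SL_N(\zed)$$
with some $r>0$ and $u \in U$.

The last $M$ rows of $\Gamma^{-1}$ form the integer matrix $A'=r^{N-M}AO^{-1}$. The integer solutions of $A'x=0$ are generated by the first $N-M$ columns of $\Gamma$, which form $r^MOB$. As $O$ tends to the identity, we therefore have
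$$\lambda(A') \geq (1-o(1))\,r^M, \qquad |A'| \leq (1+o(1))\,r^{N-M}|A|.$$
It follows that $c(M,N) \geq |A|^{-M}$.
\endproof

Conversely, for a non-zero integer row $A$, the lattice $\Lambda=\lambda(A)^{-1}(\zed^N \cap \ker A)$ is admissible and has $\gamma(\Lambda) \geq \lambda(A)^{N-1}/|A|$. So $c(1,N)=\sup\gamma(\Lambda)$, as stated in section 1.

\begin{cor} \label{many} For all integers $1 \leq M<N$,
$$\tfrac19 N^{1/3}M^{1/6} \leq c(M,N)^{1/M} \leq N^{1/2}.$$
\end{cor}

\proof
The upper bound is Theorem \ref{BV}. Put $n=\lfloor N/M \rfloor \geq N/(2M)$. The hyperplane $y_1+\dots+y_n=0$ in $\real^n$ is spanned by an admissible lattice $\Lambda_0$ with $\det\Lambda_0 \leq 4n^{1/6}$. For $n \geq 8$ this follows from Theorem \ref{sharp} with $R=\lfloor n^{1/3} \rfloor$. For $n<8$ we may take the integer points of the hyperplane.

Let $\Lambda=\Lambda_0^M \oplus \zed^{N-Mn}$. The mean of $(\det H)^2$ over all $M \times M$ matrices $H$ with entries $\pm1$ is $M!$, so one of them has $|\det H| \geq (M/e)^{M/2}$. Form $A$ by repeating each column of this matrix $n$ times and appending $N-Mn$ zero columns. Then $|A|=1$, the lattice $\Lambda$ spans $\ker A$, and $\det(AA^t)^{1/2}=n^{M/2}|\det H|$. By Lemma \ref{transfer},
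$$c(M,N)^{1/M} \geq \frac14 \left( \frac{M}{e} \right)^{1/2} \left( \frac{N}{2M} \right)^{1/3} \geq \frac19 N^{1/3}M^{1/6},$$
which is the lower bound.
\endproof

\end{document}
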